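# A short proof of the Hebisch–Ludwig–Müller theorem on holomorphic $L^p$-type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hebisch, Ludwig and Müller proved that every sub-Laplacian on an exponential Lie group is of holomorphic $L^p$-type for $p\ne2$, provided some coadjoint orbit satisfies Boidol's condition and has closed restriction to the nilradical. We give a short proof of the full theorem. A pointwise inequality replaces the theory of the unitary dual. Power iteration and the maximum principle replace the spectral theory on mixed $L^p$-spaces.

## 1. Introduction

Let $G$ be an exponential Lie group with Lie algebra $\mathfrak g$, nilradical $\mathfrak n$, and left Haar measure. We identify $X\in\mathfrak g$ with the right-invariant vector field $Xf(x)=\frac{d}{dt}\big|_{0}f(\exp(-tX)x)$. A *sub-Laplacian* $L$ is the self-adjoint closure in $L^2(G)$ of $-\sum X_j^2$ on $C_c^\infty(G)$, where $X_1,\dots,X_k$ generate $\mathfrak g$.

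A bounded Borel function $F$ is an *$L^p$-multiplier* if $F(L)$ extends boundedly from $L^2\cap L^p$ to $L^p(G)$. The operator $L$ is of *holomorphic $L^p$-type* if some non-isolated point of its $L^2$-spectrum has a complex neighbourhood $\mathcal U$ to which every continuous $L^p$-multiplier vanishing at infinity extends holomorphically.

Write $x\cdot\ell$ and $X\cdot\ell$ for the coadjoint actions of $G$ and $\mathfrak g$ on $\ell\in\mathfrak g^*$. Put
$$\mathfrak g(\ell)=\{X:X\cdot\ell=0\},\qquad \mathfrak m=\mathfrak g(\ell)+[\mathfrak g,\mathfrak g],$$
and let $\mathfrak m^\infty$ be the intersection of the descending central series of $\mathfrak m$. *Boidol's condition* is $\ell|_{\mathfrak m^\infty}\neq0$.

**Theorem** (Hebisch–Ludwig–Müller [HLM, Theorem 1]). *Suppose that $\ell\in\mathfrak g^*$ satisfies Boidol's condition and that $(G\cdot\ell)|_{\mathfrak n}$ is closed in $\mathfrak n^*$. Then every sub-Laplacian on $G$ is of holomorphic $L^p$-type for all $1\le p<\infty$, $p\ne2$.*

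### Previous results

Boidol introduced his condition in [Bo]. Poguntke [Po] showed that it holds for some $\ell$ exactly when $L^1(G)$ is not symmetric. Christ and Müller [CM] found a sub-Laplacian of holomorphic $L^p$-type on a solvable group, and Ludwig and Müller [LM] treated large classes of exponential groups. After [HLM], Ludwig, Müller and Souaifi [LMS] applied the same method to semidirect products with compact groups. I know of no essentially different proof of the theorem.

The proof in [HLM] twists a representation $\pi$ by a family of characters and follows an eigenvalue of the heat operator along the family. It has two heavy parts.

- Compactness and decay of the twisted heat operators come from the ideal theory of $C^*(G)$ and the Leptin–Ludwig theorem [LL] that the Kirillov map is a homeomorphism.
- Holomorphic families of eigenvectors are constructed in mixed $L^p$-spaces. This requires adapted coordinates, Gaussian bounds, a mixed-norm Krasnoselskii theorem, $p$-independence of spectra and eigenspaces, and perturbation theory on three Banach spaces. Herz–Schur approximation is then used to make transference applicable.

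### What is new

We keep the twisted family and the use of transference from [LM, HLM], and replace both heavy parts.

1. Compactness and decay follow from one pointwise inequality, (3) below. It shows that the coadjoint orbit acts like a confining potential for a Schrödinger operator. We do not use the topology of $\widehat G$, or even the irreducibility of $\pi$.
2. No eigenvector has to belong to an $L^p$-space with $p\neq2$. We transfer $e^{-nL}F(L)$ against one fixed vector and let $n\to\infty$. After normalisation, the resulting scalar functions converge geometrically on a real interval. The maximum principle then forces convergence on a complex disc.

No lemma of [HLM], [LM] or [LMS] is used.

### Standard facts

Besides basic Lie theory and analysis, and induction in stages [Fo, Ch. 6], we use the following classical facts.

**(F1) Exponential groups** [Be]. The group $G$ is simply connected and solvable. No $\operatorname{ad}X$ has a nonzero purely imaginary eigenvalue, and $\exp\mathfrak h$ is a closed subgroup for every subalgebra $\mathfrak h$. Every $\ell$ has a *Pukanszky polarization*: a subalgebra $\mathfrak p$ such that, with $P=\exp\mathfrak p$,
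$$\mathfrak p=\{X:\ell([X,\mathfrak p])=0\},\qquad P\cdot\ell=\ell+\mathfrak p^\perp .$$
The short proof of its existence is recalled in the Appendix.

**(F2) Heat kernel** [VSC]. We have $e^{-tL}f=h_t*f$, where the $h_t=h_t^*\in L^1(G)$ are probability densities. They form a convolution semigroup, and an approximate identity as $t\to0$.

**(F3) Følner sets** [Gr]. Since $G$ is solvable, there are compact sets $U_j$ of positive measure with $|gU_j\cap U_j|/|U_j|\to1$ for every $g\in G$.

**(F4) Marcinkiewicz–Zygmund** [MZ]. If $S$ is bounded on $L^q(G)$, $1<q<\infty$, and $\mathcal K$ is a Hilbert space, then $S\otimes I$ has the same norm on $L^q(G;\mathcal K)$.

**(F5) Rellich** [RS, Theorem XII.13]. Let $A_z$ be an entire family of bounded operators, self-adjoint for real $z$. Let $\lambda$ be an isolated eigenvalue of finite multiplicity of $A_{\tau_1}$, where $\tau_1\in\mathbb R$. For real $\tau$ near $\tau_1$, the spectrum of $A_\tau$ in a fixed small neighbourhood of $\lambda$ consists of the values of finitely many real-analytic functions $\lambda_j(\tau)$, with $\lambda_j(\tau_1)=\lambda$.

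## 2. The representations

Fix $\ell$ as in the theorem and a Pukanszky polarization $\mathfrak p$. Note that $\mathfrak g(\ell)\subset\mathfrak p$.

Fix also a chain of ideals $\mathfrak g=\mathfrak g_0\supset\dots\supset\mathfrak g_d=0$ whose quotients are irreducible $\mathfrak g$-modules. By Lie's theorem, each quotient has dimension one or two, and all eigenvalues of a given $\operatorname{ad}X$ on it have the same real part.

The next lemma is the only place where Boidol's condition is used. Its first two steps reprove a fact that [HLM] takes from [Bo].

**Lemma 1.** *There are $T\in\mathfrak g(\ell)$ and a subalgebra $\mathfrak h\supset\mathfrak p$ such that $\operatorname{ad}T$ has nonzero trace on $\mathfrak g/\mathfrak h$.*

*Proof.* **Step 1.** Let $\mathfrak i$ be the largest ideal of $\mathfrak g$ contained in $\ker\ell$. By Boidol's condition, the image of $\mathfrak m$ in $\mathfrak g/\mathfrak i$ is not nilpotent. By Engel's theorem, some element of $\mathfrak m$ has a nonzero eigenvalue on $\mathfrak g/\mathfrak i$. By Lie's theorem, adding an element of $[\mathfrak g,\mathfrak g]$ does not change the eigenvalues. So we may take this element to be some $T\in\mathfrak g(\ell)$.

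**Step 2.** Write $\mathfrak g=\mathfrak u\oplus\mathfrak v$, with $\operatorname{ad}T$ nilpotent on $\mathfrak u$ and invertible on $\mathfrak v$. Then $\mathfrak v\not\subset\mathfrak i$ and $\mathfrak v\subset[T,\mathfrak g]\subset\ker\ell$. Since $[\mathfrak u,\mathfrak v]\subset\mathfrak v$, the subalgebra generated by $\mathfrak v$ is an ideal of $\mathfrak g$. If $\mathfrak v$ lay in $\mathfrak g(\ell)$, this ideal would lie in the subalgebra $\mathfrak g(\ell)\cap\ker\ell$, hence in $\mathfrak i$, a contradiction. So $\operatorname{ad}T$ has a nonzero eigenvalue on $\mathfrak g/\mathfrak g(\ell)$.

The $\operatorname{ad}T$-invariant form $\ell([\cdot,\cdot])$ puts $\mathfrak p/\mathfrak g(\ell)$ in duality with $\mathfrak g/\mathfrak p$. Hence $\operatorname{ad}T$ has a nonzero eigenvalue $\alpha$ on $\mathfrak g/\mathfrak p$. By (F1), $\operatorname{Re}\alpha\ne0$.

**Step 3.** Consider the subalgebras $\mathfrak h_j=\mathfrak p+\mathfrak g_j$. The eigenvalue $\alpha$ occurs on some $\mathfrak h_j/\mathfrak h_{j+1}$, which is a quotient of $\mathfrak g_j/\mathfrak g_{j+1}$. The trace there is $\dim(\mathfrak h_j/\mathfrak h_{j+1})\operatorname{Re}\alpha\ne0$. So $\mathfrak h=\mathfrak h_j$ or $\mathfrak h=\mathfrak h_{j+1}$ works. ∎

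We recall a convenient model for induced representations. Let $B=\exp\mathfrak b$ for any subalgebra $\mathfrak b$. The functional $X\mapsto\operatorname{tr}\operatorname{ad}_{\mathfrak g/\mathfrak b}X$ on $\mathfrak b$ vanishes on $\mathfrak b\cap\mathfrak n$, so it extends to some $\kappa_B\in\mathfrak n^\perp$. Since $[\mathfrak g,\mathfrak g]\subset\mathfrak n$, every element of $\mathfrak n^\perp$ is fixed by $G$ and integrates to a homomorphism $G\to\mathbb R$, which we denote by the same letter.

An element $y\in B$ acts on $\mathfrak g/\mathfrak b$ with determinant $e^{\kappa_B(y)}$. Therefore $G/B$ carries a smooth positive measure $m$ with $m(gE)=e^{\kappa_B(g)}m(E)$ for all $g\in G$.

If $\sigma$ is a unitary representation of $B$ on $\mathcal K$, then $\operatorname{Ind}_B^G\sigma$ acts on the functions $\xi:G\to\mathcal K$ satisfying $\xi(xy)=\sigma(y)^{-1}\xi(x)$ for $y\in B$ and $|\xi|\in L^2(G/B,m)$. The action is
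$$(\operatorname{Ind}_B^G\sigma)(g)\,\xi(x)=e^{-\kappa_B(g)/2}\,\xi(g^{-1}x).\tag{1}$$

Now take $T$ and $\mathfrak h$ from Lemma 1. Put $H=\exp\mathfrak h$ and $\nu=\kappa_H$, so that $\nu(T)\ne0$. Let $\chi$ be the character of $P$ given by $\chi(\exp Y)=e^{i\ell(Y)}$, and define
$$\pi=\operatorname{Ind}_P^G\chi,\qquad \pi_z(g)=e^{iz\nu(g)}\pi(g)\quad(z\in\mathbb C).$$
For real $\tau$, the representation $\pi_\tau$ is unitary.

In Section 3 we realise $\pi$ on $G/P$. In Sections 4 and 5 we use the equivalent model $\operatorname{Ind}_H^G(\operatorname{Ind}_P^H\chi)$. A Borel section identifies the space of this second model with $L^2(G/H;\mathcal K)$, where $\mathcal K$ is the space of $\operatorname{Ind}_P^H\chi$. There (1) gives $\|\pi(g)\xi\|_q=e^{(1/q-1/2)\nu(g)}\|\xi\|_q$. Thus
$$\|\pi_z(g)\xi\|_q=\|\xi\|_q\qquad\text{if }\ \tfrac1q=\tfrac12+\operatorname{Im}z.\tag{2}$$

## 3. Compactness and decay

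Fix a Euclidean norm on $\mathfrak g$, an orthonormal basis $(E_j)$, and the dual norm on $\mathfrak g^*$. For $x\in G$ and $\tau\in\mathbb R$ put
$$V_\tau(x)=\inf_{y\in xP}|y\cdot\ell+\tau\nu|.$$
The next lemma is the only place where the closedness hypothesis is used. It is close to the orbit computation in [HLM, §2].

**Lemma 2.** *$V_\tau(x)\to\infty$ as $(xP,\tau)\to\infty$ in $G/P\times\mathbb R$.*

*Proof.* Let $\ell_0=\ell|_{\mathfrak n}$. If $D$ is the action of $X\in\mathfrak g$ on $\mathfrak g^*$ or $\mathfrak n^*$, then $(e^D-1)/D$ is invertible by (F1). So $\exp X$ fixes a vector exactly when $X$ annihilates it. Hence the stabiliser of $\ell$ is $\exp\mathfrak g(\ell)\subset P$, and that of $\ell_0$ is $\exp\mathfrak s$, where $\mathfrak s=\{X:X\cdot\ell\in\mathfrak n^\perp\}$. Since $\mathfrak g$ annihilates $\mathfrak n^\perp$,
$$\exp X\cdot\ell=\ell+X\cdot\ell\qquad(X\in\mathfrak s).$$

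Suppose that $x\cdot\ell+\tau\nu$ stays bounded. We must show that $(xP,\tau)$ stays in a compact set. Restricting to $\mathfrak n$, we see that $x\cdot\ell_0$ stays bounded. The orbit $G\cdot\ell_0$ is closed, so the orbit map identifies it homeomorphically with $G/\exp\mathfrak s$. Thus $x=k\exp X$, with $X\in\mathfrak s$ and $k$ in a fixed compact set. It follows that
$$k^{-1}\cdot(x\cdot\ell+\tau\nu)=\ell+X\cdot\ell+\tau\nu$$
stays bounded. Its value at $T\in\mathfrak g(\ell)$ is $\ell(T)+\tau\nu(T)$. So $\tau$ stays bounded, and therefore so does $X\cdot\ell$.

By linearity we can choose a bounded $X'\in\mathfrak s$ with $X'\cdot\ell=X\cdot\ell$. Then $x\cdot\ell=(k\exp X')\cdot\ell$, so $xP=k\exp(X')P$ stays in a compact set. ∎

**Lemma 3.** *For every $f\in L^1(G)$, the operators $\pi_\tau(f)$, $\tau\in\mathbb R$, are compact, and $\|\pi_\tau(f)\|\to0$ as $|\tau|\to\infty$.*

*Proof.* Since $\|\pi_\tau(f)\|\le\|f\|_1$, we may assume that $f\in C_c^\infty(G)$. Let $\|\xi\|_2\le1$ and $\eta=\pi_\tau(f)\xi$, so that
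$$\eta(x)=\int_G f(g)\,e^{i\tau\nu(g)-\kappa_P(g)/2}\,\xi(g^{-1}x)\,dg.$$
The functions $\xi$ form a bounded set in $L^2_{\rm loc}(G)$. Hence the functions $\eta$ are smooth and, for fixed $\tau$, uniformly bounded and equicontinuous on compact sets.

Fix $x\in G$ and let $X=\operatorname{Ad}(x)Y$ with $Y\in\mathfrak p$. Then $\exp(-tX)x=x\exp(-tY)$, so
$$\eta(\exp(-tX)x)=e^{it\,(x\cdot\ell)(X)}\eta(x).$$
Differentiating $(\pi_\tau(\exp tX)\eta)(x)$ at $t=0$ therefore gives
$$(\pi_\tau(Xf)\xi)(x)=\Big(i\,(x\cdot\ell+\tau\nu)(X)-\tfrac12\kappa_P(X)\Big)\eta(x).$$
Since $P\cdot\ell=\ell+\mathfrak p^\perp$, the number $V_\tau(x)$ is the norm of the restriction of $x\cdot\ell+\tau\nu$ to $\operatorname{Ad}(x)\mathfrak p$. Also $\kappa_P(X)$ is real. Maximising over $X\in\operatorname{Ad}(x)\mathfrak p$ with $|X|\le1$, we obtain
$$V_\tau(x)^2\,|\eta(x)|^2\le\sum_j\big|(\pi_\tau(E_jf)\xi)(x)\big|^2.\tag{3}$$
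Integration over $G/P$ yields
$$\int_{G/P}V_\tau^2\,|\eta|^2\,dm\le\sum_j\|E_jf\|_1^2=:C_f^2 .$$

It follows that $\|\pi_\tau(f)\|\le C_f/\inf V_\tau$, which tends to $0$ as $|\tau|\to\infty$ by Lemma 2.

For fixed $\tau$, the integral of $|\eta|^2$ outside the relatively compact set $\{V_\tau<R\}\subset G/P$ is at most $C_f^2/R^2$. Together with the Arzelà–Ascoli theorem, this shows that the functions $\eta$ form a relatively compact set in the space of $\pi$. ∎

## 4. Transference

Fix $p\in[1,\infty)$, $p\ne2$, and put
$$A=e^{-L},\qquad A_\tau=\pi_\tau(h_1),\qquad \Sigma=\Big\{z\in\mathbb C:|\operatorname{Im}z|<\big|\tfrac1p-\tfrac12\big|\Big\}.$$
By (F2), $A$ and $A_\tau$ are self-adjoint with spectrum in $[0,1]$, and $\|A\|_{p\to p}\le1$.

The next lemma is the Følner-set transference argument of Coifman and Weiss [CW]. See [He, An, LMS] for versions with induced representations. The use of (F4) is as in [HLM]. We apply the argument directly to the operator $\phi(A)$, so its convolution kernel never has to be approximated.

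**Lemma 4.** *Let $\phi\in C[0,1]$ be such that $\phi(A)$ is bounded on $L^p(G)$, and let $\xi\in(L^1\cap L^\infty)(G/H;\mathcal K)$. Then $\tau\mapsto\langle\phi(A_\tau)\xi,\xi\rangle$ extends to a holomorphic function on $\Sigma$, bounded by $\|\phi(A)\|_{p\to p}\|\xi\|_1\|\xi\|_\infty$.*

*Proof.* Put $S=\phi(A)$. Since $A$ is self-adjoint and preserves real functions, $S$ is symmetric for the bilinear pairing $\int uv$. By duality and Riesz–Thorin, $\|S\|_{q\to q}\le\|S\|_{p\to p}$ for all $q$ between $p$ and $p'$.

For a Følner set $U=U_j$, define $w_z\in L^2(G\times G/H;\mathcal K)$ and a function $\Phi_j$ by
$$w_z(x,\cdot)=|U|^{-1/2}\,\mathbf 1_U(x)\,\pi_z(x^{-1})\xi,\qquad \Phi_j(z)=\langle(S\otimes I)w_z,\,w_{\bar z}\rangle .$$
The function $\Phi_j$ is entire, because $\nu$ is bounded on $U$.

Let $z\in\Sigma$ and $1/q=1/2+\operatorname{Im}z$, so that $1/q'=1/2+\operatorname{Im}\bar z$. By (2),
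$$\|w_z\|_q=|U|^{1/q-1/2}\|\xi\|_q,\qquad \|w_{\bar z}\|_{q'}=|U|^{1/q'-1/2}\|\xi\|_{q'} .$$
Hölder's inequality, Fubini's theorem and (F4) give
$$|\Phi_j(z)|\le\|S\|_{q\to q}\|\xi\|_q\|\xi\|_{q'}\le\|S\|_{p\to p}\|\xi\|_1\|\xi\|_\infty .\tag{4}$$

Now let $\tau$ be real. We claim that $\Phi_j(\tau)\to\langle\phi(A_\tau)\xi,\xi\rangle$ as $j\to\infty$. This is trivial for $\phi=1$. For $\phi(t)=t^n$ with $n\ge1$, (F3) and dominated convergence give
$$\Phi_j(\tau)=\int_G h_n(g)\,\frac{|gU_j\cap U_j|}{|U_j|}\,\langle\pi_\tau(g)\xi,\xi\rangle\,dg\ \longrightarrow\ \langle A_\tau^n\xi,\xi\rangle .$$
The claim follows for every $\phi\in C[0,1]$ by Weierstrass approximation, since $|\Phi_j(\tau)|\le\|\phi\|_\infty\|\xi\|_2^2$ for all $j$. By (4) and Vitali's theorem, the $\Phi_j$ converge on $\Sigma$ to the required extension. ∎

## 5. Proof of the theorem

We need a special case of the classical two-constants theorem.

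**Lemma 5.** *Let $D$ be an open disc centred on $\mathbb R$, and let $0<r<1\le R$. There is a concentric disc $D'\subset D$, depending only on $D$, $r$ and $R$, with the following property. If the functions $u_n$ are holomorphic near $\overline D$ and, for some $C$,*
$$|u_n|\le CR^n\ \text{ on }\overline D,\qquad |u_n|\le Cr^n\ \text{ on }\overline D\cap\mathbb R,$$
*then $\sum u_n$ converges uniformly on $D'$.*

*Proof.* We may take $D$ to be the unit disc. For $z=x+iy$, the function $\operatorname{Re}(z^2-2iz)=x^2-y^2+2y$ is at least $0$ on $[-1,1]$, at least $1$ on the upper semicircle, and at most $3|z|$ on $D$. Apply the maximum principle to $u_n(z)(r/R)^{n(z^2-2iz)}$ on the upper half-disc. This gives
$$|u_n(z)|\le C\big(r\,(R/r)^{3|z|}\big)^n$$
there. By symmetry, the same bound holds on the lower half-disc. Choose the radius $\delta$ of $D'$ so that $r(R/r)^{3\delta}<1$. ∎

**Step 1. The family $A_\tau$ is entire.** For $\varphi\in C_c^\infty(G)$ we have
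$$h_t*\varphi=\varphi-\int_0^t h_s*L\varphi\,ds.$$
Integrate this against the character $e^{i\tau\nu}$, choosing $\varphi$ with $\int\varphi\, e^{i\tau\nu}\neq0$. Solving the resulting scalar equation gives
$$\int_G h_t\,e^{i\tau\nu}=e^{-ct\tau^2},\qquad c=\sum_j\nu(X_j)^2 .$$
So $\nu$ has a Gaussian distribution under $h_1(g)\,dg$, and $e^{a|\nu|}h_1\in L^1(G)$ for all $a>0$. Hence $z\mapsto A_z:=\pi(e^{iz\nu}h_1)$ is entire in operator norm.

**Step 2. The top eigenvalue.** Let $\rho(\tau)=\|A_\tau\|$. The self-adjoint operators $\pi_\tau(h_{1/n})$ tend strongly to $I$, and their $n$-th powers equal $A_\tau$. Hence $\rho(\tau)>0$. By Lemma 3, $\rho(\tau)$ is an isolated eigenvalue of finite multiplicity, and $\rho(\tau)\to0$ as $|\tau|\to\infty$. Thus $\rho$ is continuous and not constant.

By (F5), near any point $\rho$ is the maximum of finitely many analytic eigenvalue branches. Any two branches either coincide or meet only at isolated points. So, outside a closed discrete subset of $\mathbb R$, the function $\rho$ is analytic and locally uniformly separated from the rest of the spectrum. Since $\rho$ is not constant, there is a point $\tau_0$ outside this subset with $\rho'(\tau_0)\ne0$.

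We can therefore choose a disc $D$ centred at $\tau_0$, with $\overline D\subset\Sigma$, and constants $0<r<1\le R$ as follows. The function $\rho$ extends holomorphically near $\overline D$, satisfies $|\rho|\ge1/R$ on $\overline D$, and
$$\operatorname{spec}A_\tau\subset[0,r\rho(\tau)]\cup\{\rho(\tau)\}\qquad(\tau\in\overline D\cap\mathbb R).\tag{5}$$
Let $D'$ be the disc given by Lemma 5. For real $\tau$, let $Q_\tau$ be the orthogonal projection onto $\ker(A_\tau-\rho(\tau))$. By density, we can fix $\xi\in(L^1\cap L^\infty)(G/H;\mathcal K)$ with $Q_{\tau_0}\xi\ne0$.

**Step 3. Power iteration.** Let $\phi\in C[0,1]$ be such that $\phi(A)$ is bounded on $L^p(G)$. For $\tau\in\overline D\cap\mathbb R$ put
$$g_n(\tau)=\rho(\tau)^{-n}\,\langle A_\tau^n\,\phi(A_\tau)\xi,\xi\rangle .$$
Apply Lemma 4 to $t^n\phi(t)$, noting that $\|A^n\phi(A)\|_{p\to p}\le\|\phi(A)\|_{p\to p}$. It shows that $g_n$ extends holomorphically near $\overline D$, with
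$$|g_n|\le R^n\,\|\phi(A)\|_{p\to p}\|\xi\|_1\|\xi\|_\infty\quad\text{on }\overline D .$$
On $\overline D\cap\mathbb R$, the spectral theorem and (5) give
$$\Big|\,g_n(\tau)-\phi(\rho(\tau))\,\|Q_\tau\xi\|_2^2\,\Big|\le r^n\,\|\phi\|_\infty\|\xi\|_2^2 .$$
So Lemma 5 applies to $u_n=g_{n+1}-g_n$. The $g_n$ converge on $D'$ to a holomorphic function $\Psi_\phi$, and
$$\Psi_\phi(\tau)=\phi(\rho(\tau))\,\|Q_\tau\xi\|_2^2\qquad(\tau\in D'\cap\mathbb R).$$
In particular this holds for $\phi=1$, and $\Psi_1(\tau_0)\ne0$. Shrink $D'$ so that $\Psi_1$ has no zeros in it. Then $\Psi_\phi/\Psi_1$ is a holomorphic extension of $\phi\circ\rho$ to $D'$, and $D'$ does not depend on $\phi$.

**Step 4. Conclusion.** Put $\mu=-\log\rho$ and $\lambda_0=\mu(\tau_0)$. The function $\mu$ is real-analytic near $\tau_0$, and $\mu'(\tau_0)\ne0$. So it has a holomorphic local inverse $\psi:\mathcal U\to D'$ on a disc $\mathcal U$ centred at $\lambda_0$, and $\psi$ is real on $\mathcal U\cap\mathbb R$.

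Let $F$ be a continuous $L^p$-multiplier vanishing at infinity. Define $\phi(t)=F(-\log t)$ for $0<t\le1$ and $\phi(0)=0$. Then $\phi\in C[0,1]$ and $\phi(A)=F(L)$. By Step 3, the function $(\Psi_\phi/\Psi_1)\circ\psi$ is holomorphic on $\mathcal U$ and equals $F$ on $\mathcal U\cap\mathbb R$. The disc $\mathcal U$ does not depend on $F$.

Finally, $\mathcal U\cap\mathbb R$ lies in the $L^2$-spectrum of $L$. Otherwise some nonzero continuous $F$ with compact support in $\mathcal U\cap\mathbb R$ would satisfy $F(L)=0$. It would be a multiplier with no holomorphic extension to $\mathcal U$. Hence $\lambda_0$ is a non-isolated point of the spectrum, and the theorem is proved. ∎

**Remark.** The proof also covers the weaker hypothesis of [HLM, Remark (d)]. That hypothesis provides that $\Omega=G\cdot\ell$ is closed and that $\Omega+\tau_n\nu\to\infty$ in the orbit space for some real sequence $(\tau_n)$. Closedness of $\Omega$ makes each $V_\tau$ tend to infinity on $G/P$, which gives the compactness in Lemma 3. The second condition gives $\inf V_{\tau_n}=\operatorname{dist}(0,\Omega+\tau_n\nu)\to\infty$, so $\rho(\tau_n)\to0$. This is all that Step 2 needs. We do not address the conjecture of [LM] that closedness of $\Omega$ and Boidol's condition alone suffice.

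## Appendix. Existence of Pukanszky polarizations

For completeness we recall the classical induction on $\dim\mathfrak g$; see [Pu, Be]. For a subspace $\mathfrak w\subset\mathfrak g$, write $\mathfrak w^\ell=\{X:\ell([X,\mathfrak w])=0\}$.

If $\mathfrak g(\ell)=\mathfrak g$, take $\mathfrak p=\mathfrak g$. Otherwise let $\mathfrak a=\mathfrak g_j$ be the smallest ideal in the chain of Section 2 that is not contained in $\mathfrak g(\ell)$. Then $[\mathfrak a,\mathfrak a]\subset\mathfrak g_{j+1}\subset\mathfrak g(\ell)$, so $\ell([\cdot,\cdot])$ induces a $\mathfrak g$-invariant alternating form on $\mathfrak a/\mathfrak g_{j+1}$.

This form vanishes. That is clear in dimension one. In dimension two, irreducibility and Lie's theorem give some $\operatorname{ad}X$ with non-real eigenvalues on the quotient. They are not purely imaginary, so the trace is nonzero, and there is no invariant area form.

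Thus $\mathfrak k=\mathfrak a^\ell$ is a proper subalgebra containing $\mathfrak a$. By induction, choose a Pukanszky polarization $\mathfrak p\subset\mathfrak k$ for $\ell|_{\mathfrak k}$. Since $\ell([\mathfrak a,\mathfrak k])=0$, we have $\mathfrak a\subset\mathfrak p$. Hence $\mathfrak p^\ell\subset\mathfrak k$, and so $\mathfrak p^\ell=\mathfrak p$.

For $X\in\mathfrak a$ we have $X\cdot(X\cdot\ell)=0$. Therefore $\exp(\mathfrak a)\cdot\ell=\ell+\mathfrak a\cdot\ell=\ell+\mathfrak k^\perp$. As $P$ preserves $\mathfrak k^\perp$, the set $P\cdot\ell$ is invariant under translation by $\mathfrak k^\perp$. So is $\ell+\mathfrak p^\perp$. By induction the two sets have the same restriction to $\mathfrak k$, so they are equal. ∎
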